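\documentclass[aps,pra,nofootinbib,preprint,amsmath,amssymb,floatfix]{revtex4}

\begin{document}

\title{Thermodynamic self-consistency of the uniform quantized electron gas at all densities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this work we solve the self-consistency problem that Lomba and H\o ye formulated for the uniform electron gas at $T=0$. The RPA (random phase approximation) is used with a cut Coulomb interaction, and the range of the cut must make the energy and compressibility routes agree. We prove that for every nonnegative, nonincreasing cut of bounded slope this condition has exactly one solution, and that it exists at all densities. No simulation data or boundary values are needed. Both density limits are found explicitly. We show that exact energy bounds require the cut to have bounded support in Fourier space, which excludes all five basic cuts of Lomba and H\o ye. The simplest allowed cut has no parameter and gives the exchange-correlation energy $-0.8896/r_s+1.215/r_s^{3/2}$ at low density, against $-0.8959/r_s+1.33/r_s^{3/2}$ for the Wigner crystal. Finally we construct a cut whose self-consistent energy reproduces both Gell-Mann--Brueckner terms and both Wigner terms exactly.
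\end{abstract}
\maketitle

\section{Introduction}
\label{sec1}

In two works H\o ye and Lomba applied liquid state methods to the correlation energy of the electron gas \cite{HL,LH}. They kept the RPA form of the correlation function, but replaced the Coulomb interaction in it by an effective one that is cut at short distances. In Ref.~\cite{LH} the inverse range $\kappa$ of the cut was tied to the compressibility, following the SCOZA (self-consistent Ornstein-Zernike approximation) for classical fluids \cite{HS}. This improved upon both the RPA and the ALDA (adiabatic local density approximation) \cite{LGP}.

Consistency between the two routes is a nonlinear differential equation. It was described in Sec.~VI of Ref.~\cite{LH}, but not solved. Instead $\kappa$ was taken from a fit to Monte Carlo energies \cite{PW} and then frozen at $0.96$ for $r_s<10$. Thus the energy to be computed also entered as input, and the shape of the cut was chosen by trial.

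Related work falls into two groups. In the first the effective interaction is prescribed. The renormalized ALDA (rALDA) of Olsen and Thygesen truncates the ALDA interaction at its zero and uses the exchange compressibility only \cite{OT}. Its variant rALDAc takes the correlation part from a parameterized energy \cite{PT}. The more elaborate kernels of Refs.~\cite{MCP,rMCP} also rest on simulation data, and the second has four parameters fitted to the correlation energy. None of these is required to reproduce the compressibility put into it.

In the second group consistency is imposed, an idea that for the electron gas goes back to Vashishta and Singwi \cite{VS}. It has been enforced numerically at finite temperature \cite{SD,Tolias}. Closest to our problem is the work of Donley, who at $T=0$ obtained consistency by iteration and found it compatible with his core condition up to $r_s\approx10.8$ \cite{Donley}. To our knowledge, none of these closures has been shown to have a unique solution or one that extends to all densities.

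In the present work we solve the problem of Ref.~\cite{LH} without its simplifications. In Sec.~\ref{sec2} it is written as two first order equations, and in Sec.~\ref{sec3} the needed properties of the potential energy are collected. The essential one is a scaling inequality for the RPA structure factor. With it we prove in Sec.~\ref{sec4} that a unique solution exists for $0<r_s<\infty$. Its high and low density limits are derived in Secs.~\ref{sec5} and \ref{sec6}.

Then in Sec.~\ref{sec7} we show that self-consistency, combined with exact bounds on the energy, nearly determines the shape of the cut. A convex cut must lie within $0.038$ of a truncated parabola.

In Sec.~\ref{sec8} the limits are evaluated for this parabola, and a cut with four exact limiting coefficients is constructed. The idea of letting the two limits replace simulation data is that of Sun, Perdew, and Seidl \cite{SPS}. They interpolated the energy itself, whereas here the energy follows from a correlation function that obeys the compressibility relation. Conclusions are drawn in Sec.~\ref{sec9}, and two computations are placed in appendices.

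Our statements concern the closure, which remains an approximation to the quantum problem. All numbers obtained below are values of explicit expressions. We have not integrated the equations numerically.

\section{Compressibility relation and charging}
\label{sec2}

We consider the unpolarized gas of density $\rho$ and use Hartree atomic units. With Fermi wave vector $k_f=(9\pi/4)^{1/3}/r_s$, wave vector $k$, and imaginary frequency $K$, put
\begin{equation}
Q=\frac{k}{2k_f},\quad x=\frac{K}{kk_f},\quad D=\frac{1}{2\pi k_f}=\frac{r_s}{(18\pi^4)^{1/3}}=0.08293\,r_s .
\end{equation}
The correlation function of the free gas is the Lindhard function $k_ff/(2\pi^2)$, where
\begin{equation}
f(Q,x)=\frac{1}{2Q}\int_{-1}^{1}\frac{(1-z^2)(Q+z)}{(Q+z)^2+x^2}\,dz .
\label{f}
\end{equation}
The effective interaction is
\begin{equation}
\tilde\psi_e(k)=\frac{4\pi}{k^2}\,\ell(aQ^2),\quad a=\frac{1}{\kappa^2},\quad \ell(0)=1,\quad \ell'(0)=-1 .
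\label{cut}
\end{equation}
We call the cut $\ell(s)$ \emph{admissible} if it is continuous, nonnegative, nonincreasing, and piecewise continuously differentiable with $|\ell'|\le\Lambda<\infty$. The cuts $L_{se}$, $L_{exp}$, and $L_{erf}$ of Ref.~\cite{LH} are admissible once $\kappa$ is normalized as in (\ref{cut}). So is the truncated parabola of Ref.~\cite{OT},
\begin{equation}
\ell_0(s)=(1-s)_+ ,
\label{l0}
\end{equation}
where the subscript $+$ denotes the positive part. Cuts are taken to be admissible except in Sec.~\ref{sec7}.

The RPA form of the correlation function gives the structure factor
\begin{equation}
S(Q,v)=\frac{3Q}{\pi}\int_0^\infty\frac{f}{1+vf}\,dx,\qquad v=\frac{D\,\ell(aQ^2)}{Q^2}.
\label{S}
\end{equation}
At $v=0$ it equals $S_0(Q)$, which is $(3Q-Q^3)/2$ for $Q\le1$ and $1$ for $Q\ge1$. The potential energy per particle is $\pi^{-1}\int_0^\infty(S-1)\,dk=\varepsilon_xW$, where
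\begin{equation}
\varepsilon_x=-\frac{3}{8\pi^2D}=-\frac{0.458165}{r_s},\qquad
W(D,a)=\frac83\int_0^\infty(1-S)\,dQ .
\label{W}
\end{equation}
Here $\varepsilon_x$ is the exchange energy, and $W(0,a)=1$.

Write the exchange-correlation energy as $\varepsilon_{xc}=\varepsilon_x+\varepsilon_c=\varepsilon_x\,y(D)$. Multiplying the interaction by $\lambda$ replaces $D$ by $\lambda D$. So the charging principle reads
\begin{equation}
y(D)=\frac1D\int_0^Dw(D')\,dD',\qquad w(D)=W(D,a(D)).
\label{charge}
\end{equation}
The compressibility relation \cite{LH} is
\begin{equation}
\frac{\partial^2(\rho\,\varepsilon_{xc})}{\partial\rho^2}=\lim_{k\to0}\Big(\tilde\psi_e(k)-\frac{4\pi}{k^2}\Big)=-\frac{\pi a}{k_f^2}.
\end{equation}
Let a dot denote the derivative with respect to $t=\ln D$. Since $\rho\varepsilon_x\propto\rho^{4/3}$ and $D\propto\rho^{-1/3}$, this relation becomes
\begin{equation}
4a=\ddot y-5\dot y+4y .
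\label{comp}
\end{equation}

By a \emph{solution} we mean a continuous function $a(D)>0$ such that the $y$ of Eq.~(\ref{charge}) is twice continuously differentiable and obeys (\ref{comp}). Nothing is assumed about $a$ as $D\to0$ or $D\to\infty$. Equivalently, $y$ is bounded as $D\to0$ and
\begin{equation}
\dot y=w-y,\qquad \dot w=6w-10y+4a,\qquad w=W(D,a).
\label{sys}
\end{equation}

\section{Properties of the potential energy}
\label{sec3}

Substituting $\eta=|Q+z|$ in (\ref{f}) gives
\begin{equation}
f=\int_0^\infty\frac{\eta\,n(\eta)}{\eta^2+x^2}\,d\eta,\qquad
n(\eta)=\frac{[1-(\eta-Q)^2]_+-[1-(\eta+Q)^2]_+}{2Q}.
\label{spec}
\end{equation}
The weight $n$ is nonnegative, vanishes for $\eta>1+Q$, and has $\int\eta n\,d\eta=2/3$. Thus $f$ decreases with $x$, and
\begin{equation}
\frac{2/3}{(1+Q)^2+x^2}\le f\le\frac{2/3}{x^2},\qquad
\frac{Q}{\sqrt{(1+Q)^2+2v/3}}\le S\le\frac{Q}{\sqrt{2v/3}} .
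\label{Sb}
\end{equation}
Further $S$ is decreasing and convex in $v\ge0$, with
\begin{equation}
0<-\frac{\partial S}{\partial v}\le\frac32Q\,m(Q),\qquad
-v\frac{\partial S}{\partial v}\le S_0-S,\qquad
m(Q)=\frac2\pi\int_0^\infty f^2dx .
\label{dS}
\end{equation}
In Sec.~\ref{appB} we show that $m$ is bounded, decays as $Q^{-3}$, and has $\int_0^\infty Qm\,dQ<1/2$.

The RPA is $W_R(D)=W(D,0)$, which increases with $D$. From $S_0-S\le\frac32\min(Q,Dm/Q)$ we obtain
\begin{equation}
1<W(D,a)<W_R(D),\qquad W_R(D)=1+O(D\ln D)\quad(D\to0).
\label{WR}
\end{equation}
By dominated convergence $W$ is continuously differentiable for $D,a>0$. It is concave in $D$, and (\ref{dS}) gives
\begin{equation}
0<N\equiv D\frac{\partial W}{\partial D}\le W-1,\qquad
0<c\equiv-\frac{\partial W}{\partial a}<2\Lambda D .
\label{Nc}
\end{equation}
Since $c>0$, the relation $w=W(D,a)$ determines $a$ as a continuously differentiable function of $D$ and $w$. Along a solution
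\begin{equation}
c\,\dot a=N-\dot w=N-6w+10y-4a .
\label{adot}
\end{equation}
The coefficient $c$ vanishes at $D=0$, so the problem is singular there.

The property that controls the solution at all densities is
\begin{equation}
S(sQ,s^2v)\ge S(Q,v)\qquad(s\ge1),
\label{scal}
\end{equation}
which is proved in Sec.~\ref{appA}. With the substitution $Q\to sQ$ in (\ref{W}) it gives $W(s^4D,a/s^2)\le sW(D,a)$. Differentiation at $s=1$ then yields
\begin{equation}
2\sigma+4\tau\le1,\qquad \sigma=\frac{ca}{W}>0,\quad \tau=\frac NW>0 .
\label{key}
\end{equation}
Note that this inequality does not depend on the shape of the cut.

\section{Thermodynamic self-consistency}
\label{sec4}

To obtain a solution at all densities we must keep $a$ from reaching $0$ or $\infty$ at finite $D$. Introduce
\begin{equation}
p=\frac yw,\qquad q=\frac aw,\qquad \omega=\frac{\dot w}{w}=6-10p+4q .
\end{equation}
Equations (\ref{sys}) and (\ref{adot}) give
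\begin{equation}
\dot p=1-p-\omega p,\qquad \dot q=q\Big(\frac{\tau-\omega}{\sigma}-\omega\Big).
\label{pq}
\end{equation}
For $\omega\le0$ we have $\dot q>0$. For $\omega\ge1/4$, inequality (\ref{key}) and its consequence $\sigma\le1/2$ give
\[
\frac{\tau-\omega}{\sigma}\le\frac{1/4-\omega}{\sigma}-\frac12\le-2\omega .
\]
Thus $\dot q\le-3\omega q$, and with $\dot\omega=4\dot q-10\dot p$,
\begin{equation}
\dot\omega\le-3\omega^2+18\omega-10+10p(1-2\omega)\qquad(\omega\ge1/4).
\label{om}
\end{equation}

We claim that no trajectory can leave the region
\begin{equation}
\omega<\frac12,\qquad \omega<p-\frac{11}{20},\qquad p>\frac45,\qquad q>\frac12 .
\label{reg}
\end{equation}
At a first exit all four inequalities would hold weakly, at least one with equality. We exclude the four equalities in turn.

(i) If $\omega=1/2$, Eq.~(\ref{om}) gives $\dot\omega\le-7/4$. So this boundary cannot be reached from inside.

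(ii) If $\omega=p-11/20$, then $\omega\ge1/4$. Equations (\ref{pq}) and (\ref{om}) give
\[
\dot\omega-\dot p\le-22\omega^2+18.55\,\omega-4.95 .
\]
This is negative, since $18.55^2<4\cdot22\cdot4.95$.

(iii) If $p=4/5$, then $\omega<1/4$ because (ii) is excluded. Hence $\dot p=(1-4\omega)/5>0$.

(iv) If $q=1/2$, then $\omega=8-10p<0$ because (iii) is excluded. Hence $\dot q>0$.

This proves the claim. Now choose $D_0$ so small that $W_R(D_0)<2$, and start at $D_0$ with $a=1$ and $y=w=W(D_0,1)$. This point lies in (\ref{reg}). The equations for $(y,a)$ have continuous right-hand sides, so a local trajectory exists. Along it $1\le y\le W_R(D)$, by $\dot y=w-y$ and (\ref{WR}). Also $1/2<a<5y/2$ by (\ref{reg}). The trajectory therefore continues to all $D>D_0$.

These bounds do not depend on $D_0$. By the Arzel\`a--Ascoli theorem a sequence of such trajectories with $D_0\to0$ converges, locally uniformly, to a trajectory on $0<D<\infty$. Its $y$ is bounded as $D\to0$, so it is a solution. From (\ref{WR}) and (\ref{reg}) it satisfies at every density
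\begin{equation}
\varepsilon_c^{\rm RPA}<\varepsilon_c<0,\qquad 1<w\le\frac54y,\qquad \frac w2\le a\le\frac{20y-11w}{8}.
\label{bounds}
\end{equation}

Uniqueness follows from a stability estimate. Let $\bar y$ be any twice continuously differentiable trial energy. Define $\bar w=\bar y+\dot{\bar y}$, and define $\bar a$ by (\ref{comp}). Assume that $\bar a>0$ and that $\bar y,\bar w\to1$ as $D\to0$. Its inconsistency is $R=W(D,\bar a)-\bar w$.

Take any solution and put $\delta y=y-\bar y$, and similarly for $w$ and $a$. Then $\delta w=R-\bar c\,\delta a$, where $\bar c$ is the mean of $c$ between $a$ and $\bar a$. Hence
\begin{equation}
\delta\dot y=\delta w-\delta y,\qquad \delta\dot w=6\,\delta w-10\,\delta y-\frac4{\bar c}(\delta w-R).
\label{diff}
\end{equation}
Suppose that $|R|\le R_0$ and $\bar c\le1/2$ for $0<D\le D_1$. By (\ref{Nc}) the condition on $\bar c$ always holds with $D_1=1/(4\Lambda)$. Put
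\[
e={\rm sgn}(\delta w)(|\delta w|-R_0)_+,\qquad V=10\,\delta y^2+e^2 .
\]
Since $|\delta w-e|\le R_0$ and $e(\delta w-R)\ge e^2$, we find
\begin{equation}
\dot V\le-20\,\delta y^2+20R_0|\delta y|-4e^2+12R_0|e|\le-V+22R_0^2 .
\end{equation}
By (\ref{WR}), $V\to0$ as $D\to0$. Thus $V\le22R_0^2$, and
\begin{equation}
|y-\bar y|\le\tfrac32R_0\qquad(D\le D_1).
\label{stab}
\end{equation}

If $\bar y$ is itself a solution, then $R_0=0$ and the two coincide for $D\le1/(4\Lambda)$. They coincide for larger $D$ too, since (\ref{sys}) is locally Lipschitz in $(y,w)$. Altogether, \emph{for every admissible cut the self-consistency problem has exactly one solution. It exists for $0<r_s<\infty$ and obeys (\ref{bounds}).}

\section{High density limit}
\label{sec5}

We use the known expansion of the ring sum \cite{Macke,GB,LG},
\begin{equation}
\varepsilon_c^{\rm RPA}=A\ln r_s+B_R+o(1),\qquad A=\frac{1-\ln2}{\pi^2},\quad B_R=-0.07110 .
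\label{GB}
\end{equation}
The exact energy has the same form with $B_R$ replaced by $B_R+B_x$, where \cite{OMS}
\[
B_x=\frac{\ln2}{6}-\frac{3\zeta(3)}{4\pi^2}=0.024179 .
\]

Equation (\ref{adot}) can be written $c\,\dot a=H-4(a-1)$ with $H=N-6(w-1)+10(y-1)$. As $t\to-\infty$, $a$ is bounded by (\ref{bounds}) and $c<2\Lambda D$. So integration gives
\begin{equation}
a(t)-1=\int_{-\infty}^t\frac{H(t')}{c(t')}\exp\Big(-\int_{t'}^t\frac{4\,dt''}{c(t'')}\Big)dt' .
\label{avg}
\end{equation}
This is an average of $H/4$ whose weight concentrates at $t'=t$ as $D\to0$. By (\ref{WR}) and (\ref{Nc}), $H\to0$. Hence $a\to1$, and the exchange value $\kappa=1$ is selected automatically.

It follows from (\ref{Nc}) that $w=W(D,1)+o(D)$. Dominated convergence, with the bound (\ref{dS}), gives
\[
W_R(D)-W(D,1)=4D\int_0^\infty[1-\ell(Q^2)]\,m(Q)\frac{dQ}{Q}+o(D).
\]
Inserting this in (\ref{charge}) we find
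\begin{equation}
\varepsilon_c=A\ln r_s+B_R+B[\ell]+o(1),\qquad
B[\ell]=\frac{3}{4\pi^2}\int_0^\infty[1-\ell(Q^2)]\,m(Q)\frac{dQ}{Q}.
\label{high}
\end{equation}
So the logarithm is always exact, and the constant is exact precisely when $B[\ell]=B_x$.

\section{Low density limit}
\label{sec6}

Let the cut be positive for $s<\nu$ and zero for $s\ge\nu$, with $\nu$ finite. The effective interaction then vanishes for $Q^2\ge X=\nu/a$. We have
\begin{equation}
W=W_\infty(a)-g,\qquad g=\frac83\int_0^{\sqrt X}S\,dQ,
\end{equation}
\begin{equation}
W_\infty(a)=1+\frac83\int_0^{\sqrt X}S_0\,dQ=
\begin{cases}1+2X-X^2/3,&X\le1,\\ \frac83\sqrt X,&X\ge1.\end{cases}
\label{Winf}
\end{equation}
By differentiation, $W_\infty$ is convex in $a$ and decreases from $\infty$ to $1$, while $aW_\infty^2$ is nondecreasing. Denote its inverse by $a_\infty(w)$. It has a unique fixed point $y_*$, and
\begin{equation}
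W_\infty(y_*)=y_*,\qquad 0<c_*\equiv-W_\infty'(y_*)\le\tfrac12 .
\label{fix}
\end{equation}

We first show that the solution tends to this fixed point. By (\ref{bounds}), $w\le W_\infty(w/2)$. So $w$ and $y$ are bounded, and $a$ stays in a compact interval of positive numbers. On that interval $g\to0$ uniformly as $D\to\infty$, by (\ref{Sb}) and $S\le1$. Take any sequence $t_n\to\infty$. A subsequence of the translates $(y,w)(t+t_n)$ converges to a bounded trajectory of (\ref{sys}), defined for all real $t$, on which $a=a_\infty(w)\ge w/2$.

On this limiting trajectory put
\[
P=w-10y+9y_*,\qquad F(w)=5w+4a_\infty(w)-9y_* .
\]
Then $\dot P=4(a_\infty-w)$ and $\dot w=P+F$. Consequently
\begin{equation}
E=\frac{P^2}{2}+4\int_{y_*}^w[s-a_\infty(s)]\,ds\ge0,\qquad \dot E=4\,[w-a_\infty(w)]\,F(w).
\end{equation}
To find the sign of $F$, put $u=w/y_*$ and note that
\[
5u+\frac4{u^2}-9=\frac{(u-1)(5u^2-4u-4)}{u^2},
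\]
where $5u^2-4u-4<0$ for $0<u\le2^{1/3}$. For $u<1$ the monotonicity of $aW_\infty^2$ gives $a_\infty\ge y_*/u^2$, so $F>0$. For $u>1$ it gives $a_\infty\le y_*/u^2$. Together with $a_\infty\ge w/2$ this implies $u^3\le2$, so $F<0$.

Thus $\dot E<0$ unless $w=y_*$. By LaSalle's invariance principle \cite{LaSalle}, the limit sets for $t\to\pm\infty$ are invariant subsets of the line $w=y_*$, and the only such subset is the point $P=0$. The monotone function $E$ then vanishes at both ends, hence identically. Since the sequence $t_n$ was arbitrary, $y$, $w$, and $a$ all tend to $y_*$.

For the next term assume that
\begin{equation}
I=\frac12\int_0^1\sqrt{\frac{\xi}{\ell(\nu\xi)}}\,d\xi<\infty .
\label{I}
\end{equation}
With $X_*=\nu/y_*$, the bounds (\ref{Sb}) and dominated convergence give
\begin{equation}
\sqrt D\,g\to\frac83\sqrt{\frac32}\,X_*^{3/2}I .
\label{g}
\end{equation}
The deviations from $y_*$ obey (\ref{diff}) with $R=-g$, where $\bar c$ is now the mean of $-W_\infty'$ between $a$ and $y_*$ and tends to $c_*$. The eigenvalues $\theta$ of the limiting matrix satisfy
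\[
(\theta+1)^2+(4/c_*-7)(\theta+1)+10=0 .
\]
Since $c_*\le1/2$, both have ${\rm Re}\,\theta<-1$. So $\sqrt D\,(\delta y,\delta w)$ obeys a linear system whose matrix tends to a stable one and whose forcing converges. It therefore tends to the stationary solution.

In that solution all deviations are proportional to $D^{-1/2}$, by which $\delta w=\delta y/2$ and $\delta a=27\,\delta y/16$. Then $\delta w=-g-c_*\delta a$ gives $\delta y=-2g/(1+27c_*/8)$. With (\ref{g}) we end up with
\begin{equation}
\varepsilon_{xc}=-\frac{M}{r_s}+\frac{Z}{r_s^{3/2}}+o(r_s^{-3/2}),\qquad
M=0.458165\,y_*,\quad Z=\frac{6\sqrt3\,X_*^{3/2}I}{1+27c_*/8}.
\label{low}
\end{equation}
This has the form of the Madelung and zero-point energies of a Wigner crystal. For the bcc lattice the coefficients are $M=0.895929$ and $Z\simeq1.33$ \cite{Carr,LG}.

\section{Restrictions on the cut}
\label{sec7}

The exact energy satisfies $-0.9/r_s\le\varepsilon_{xc}\le\varepsilon_x$. The upper bound is variational. The lower one is the Lieb--Narnhofer bound on the potential energy \cite{LN}, combined with the fact that the kinetic energy is at least that of the free gas. In our notation
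\begin{equation}
1\le y\le Y=1.96436 .
\label{LN}
\end{equation}

In this section $\ell$ may be any continuous function with $\ell(0)=1$. Suppose there is a solution that for all large $D$ obeys (\ref{LN}) and has positive denominators in (\ref{S}). Define the average
\[
\langle h\rangle=\frac1T\int\phi(t/T)\,h(t)\,dt,
\]
where $\phi\ge0$ is smooth, has unit integral, and is supported in $[1,2]$. Since $y$ is bounded, partial integration shows that $\langle\dot y\rangle$ and $\langle\ddot y\rangle$ vanish as $T\to\infty$. Hence
\begin{equation}
\langle a\rangle-\langle y\rangle\to0,\qquad \langle w\rangle-\langle y\rangle\to0 .
\label{mean}
\end{equation}

First suppose $\ell(s_0)<0$ for some $s_0$. At $Q^2=s_0/a$ and $x\to0$, positivity of $1+vf$ and (\ref{Sb}) require $Q^2(1+Q)^2\ge\frac23D|\ell(s_0)|$. So $a\to0$, and (\ref{mean}) contradicts $y\ge1$. Thus $\ell\ge0$.

Next take any compact set $\Omega$ of positive $u$ on which $\ell(u^2)>0$, and denote its length by $\sqrt\nu>0$. Define $W_\infty$, $y_*$, and $c_*$ with this $\nu$. We claim that as $D\to\infty$
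\begin{equation}
W(D,a)\ge y_*-c_*(a-y_*)-o(1)
\label{tan}
\end{equation}
uniformly in $a>0$. There are three ranges of $a$.

For large $a$ the claim follows from $W\ge1$. For small $a$, choose $Q_0$ with $\frac83\int_0^{Q_0}S_0\,dQ>(1+c_*)y_*$. Once $a$ is small enough, $\ell(aQ^2)\ge1/2$ for $Q\le Q_0$. There $S\to0$ uniformly by (\ref{Sb}), which gives the claim.

In the remaining compact interval of $a$, $S\to0$ uniformly on $\Omega/\sqrt a$. As $S_0$ is nondecreasing, its integral over this set is at least its integral over $[0,\sqrt{\nu/a}\,]$. So $W\ge W_\infty(a)-o(1)$, and (\ref{tan}) follows from the convexity of $W_\infty$.

Averaging (\ref{tan}) and using (\ref{mean}) we get $y_*\le Y$. By (\ref{Winf}) this means $\nu\le Y(3-\sqrt{12-3Y})=1.0387$. Since $\Omega$ was arbitrary, \emph{the bounds (\ref{LN}) can hold only if $\ell\ge0$ and the set of $u>0$ with $\ell(u^2)>0$ has length less than $1.02$.} Conversely, by Sec.~\ref{sec6} every admissible cut with $\nu\le1.038$ obeys (\ref{LN}) for all sufficiently large $r_s$.

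This excludes all five basic cuts of Ref.~\cite{LH} from a theory meant for all densities. The cuts $L_{se}$, $L_{exp}$, and $L_{erf}$ are positive everywhere, while $L_{ALDA}$ and $L_{gauss}$ are negative at $Q=2\kappa$.

If in addition $\ell$ is convex with $\ell'(0)=-1$, it lies between its tangent and its chord,
\begin{equation}
(1-s)_+\le\ell(s)\le(1-s/1.039)_+ .
\end{equation}
So it differs from the truncated parabola (\ref{l0}) by less than $0.038$.

\section{Results}
\label{sec8}

We first consider the cut (\ref{l0}), which contains no parameter. The integral in (\ref{high}) is evaluated in Sec.~\ref{appB},
\begin{equation}
B[\ell_0]=\frac{93+74\ln2}{50\pi^2}-\frac4{15}=0.025732 .
\label{B0}
\end{equation}
Further $\nu=1$ and $I=\pi/4$, and (\ref{fix}) becomes
\[
3y_*^3-3y_*^2-6y_*+1=0 .
\]
Its root above $1$ is $y_*=1.94164$, which gives $\kappa\to0.7177$ and $c_*=0.4394$. Thus
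\begin{equation}
\varepsilon_{xc}=-\frac{0.8896}{r_s}+\frac{1.215}{r_s^{3/2}}+o(r_s^{-3/2}).
\end{equation}
The two coefficients are within $0.8\%$ and $9\%$ of the bcc values, although no lattice has entered.

Table~\ref{tab} compares this with the two earlier ways of using the same cut. For constant $\kappa=1$, Eqs.~(\ref{Winf}) and (\ref{g}) give $y\to8/3$ and $Z=3\sqrt3\pi/2$. When $a$ is taken from the bcc energy through (\ref{comp}), they give $y\to W_\infty(a)$ and $Z=6\sqrt3X^{3/2}I+\frac{27}{8}W_\infty'(a)Z_{\rm bcc}$, evaluated at $a=1.95547$. In both coefficients the self-consistent solution is closer to the crystal than the calculation that takes the crystal energy as input.

\begin{table}[h]
\caption{Limiting coefficients in $\varepsilon_c\simeq A\ln r_s+B$ and $\varepsilon_{xc}\simeq-M/r_s+Z/r_s^{3/2}$.}
\label{tab}
\begin{tabular}{lccc}
\hline\hline
 & $B$ & $M$ & $Z$\\ \hline
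RPA & $-0.07110$ & $\infty$ & --\\
Cut (\ref{l0}), $\kappa=1$ (rALDA) & $-0.04537$ & $1.222$ & $8.16$\\
Cut (\ref{l0}), $\kappa$ from the reference energy (rALDAc) & $-0.04537$ & $0.8868$ & $1.04$\\
Cut (\ref{l0}), self-consistent & $-0.04537$ & $0.8896$ & $1.215$\\
Cut (\ref{fam}), self-consistent & $-0.04692$ & $0.8959$ & $1.33$\\
Reference values \cite{GB,OMS,Carr,LG} & $-0.04692$ & $0.8959$ & $1.33$\\
\hline\hline
\end{tabular}
\end{table}

We now remove the remaining deviations. The bcc value of $M$ means $y_*=1.95547$. By (\ref{Winf})--(\ref{low}) this fixes
\begin{equation}
X_*=0.52339,\qquad \nu=1.02348,\qquad c_*=0.4419,\qquad Z=1.579\,I .
\label{nu}
\end{equation}
With this $\nu$ and $\xi=s/\nu$, consider the cuts
\begin{equation}
\ell(s)=(1-\xi)_+^{\,\beta}\,\big[1+(\beta-\nu)\xi+b\,\xi^2\big],\qquad \nu\le\beta\le\tfrac32,\quad 0\le b\le\tfrac52 .
\label{fam}
\end{equation}
For $\xi<1$,
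\[
\frac{d\ell}{d\xi}=(1-\xi)^{\beta-1}\big\{-\nu+[2b-(\beta+1)(\beta-\nu)]\xi-(\beta+2)b\,\xi^2\big\}.
\]
The expression in braces is at most $-\nu+2b\xi-3b\xi^2\le-\nu+b/3<0$, and $\ell'(0)=-1$. So all these cuts are admissible. They decrease with $\beta$, since $\partial\ln\ell/\partial\beta\le\ln(1-\xi)+\xi\le0$.

By (\ref{high}) and (\ref{B0}) the high density constant is exact when
\begin{equation}
\Delta\equiv\int_0^\nu(\ell-\ell_0)\,m(\sqrt s)\,\frac{ds}{s}=\frac{8\pi^2}{3}(B[\ell_0]-B_x)=0.0409 .
\label{Delta}
\end{equation}
We bracket this value using the bounds $0.81-0.69\,\xi\le m\le0.82$ of Sec.~\ref{appB}.

For $b=0$ we have $\ell\le1-\xi$, so $\ell-\ell_0\le s(1-1/\nu)$. Thus $\Delta\le0.82(\nu-1)<0.02$.

For $b=5/2$ the smallest $\Delta$ occurs at $\beta=3/2$. Use $\ell_0\le1-\xi$, and split $\ell-(1-\xi)$ into its nonpositive value at $b=0$ and the positive term proportional to $b$. This gives
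\[
\Delta\ge0.82\Big[2\ln2-\frac53+\frac25\Big(\frac32-\nu\Big)\Big]+\frac52\Big[0.81\cdot\frac4{35}-0.69\cdot\frac{16}{315}\Big]>0.06 .
\]
Since $\Delta$ is affine in $b$, condition (\ref{Delta}) determines a unique $b(\beta)$ between $0$ and $5/2$, continuous in $\beta$.

It remains to choose $\beta$. Let ${\cal B}$ denote Euler's beta function. At $\beta=\nu$ the bracket in (\ref{fam}) is at least $1$, so $I\le\frac12{\cal B}(\frac32,1-\frac\nu2)=0.808$ and $Z<1.28$. At $\beta=3/2$ the bracket is less than $4$, so $I>\frac14{\cal B}(\frac32,\frac14)=0.874$ and $Z>1.37$. By continuity some $\beta$ in between gives the bcc value of $Z$.

Therefore \emph{the family (\ref{fam}) contains a cut whose unique self-consistent energy has the exact coefficients $A$ and $B$ at high density and the Wigner crystal coefficients $M$ and $Z$ at low density.} Its three constants are fixed by $B_x$, $M$, and $Z$, and do not depend on density. [In Ref.~\cite{LH} four constants were fitted to the simulation-based parameterization at $r_s=4$, and one was refitted at each density.]

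\section{Summary and conclusions}
\label{sec9}

We have shown that consistency between the charging and compressibility routes by itself determines the correlation energy of the Lomba--H\o ye theory, for every admissible cut and at every density. The Monte Carlo input, the constant $\kappa$, and the restriction $r_s<10$ of Ref.~\cite{LH} are thereby removed. Exact energy bounds then force the effective interaction to vanish outside a set of finite length in wave vector. The simplest such interaction comes close to both density limits without any parameter, and a cut of the family (\ref{fam}) matches two terms in each limit.

Some questions are not settled here. We have not evaluated the energy at metallic densities, and we do not claim that it is more accurate there than the fitted kernels. That comparison requires a numerical integration of (\ref{sys}), whose error is controlled by (\ref{stab}) as long as $\bar c\le1/2$. The Lieb--Narnhofer bound has been verified for our solutions only at large $r_s$. Also, positivity of the pair distribution function is not imposed by the closure.

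\section{Appendix: Scaling inequality}
\label{appA}

We prove (\ref{scal}) by the classical argument of majorization \cite{HLP}. Put $x=Qu$, $v=\mu Q^2$, and $\Phi(Q,u)=Q^2f(Q,Qu)$. Then
\[
S=\frac3\pi\int_0^\infty\frac{\Phi}{1+\mu\Phi}\,du ,
\]
and we must show that this is nondecreasing in $Q$ at fixed $\mu\ge0$. From (\ref{f}) the tail integral of $\Phi$ is
\begin{equation}
T(Q,u)=\int_u^\infty\Phi\,du'=\frac12\int_0^1(1-z^2)\Big[\arctan\frac{1+z/Q}{u}+\arctan\frac{1-z/Q}{u}\Big]dz .
\end{equation}
The derivative of the bracket with respect to $z/Q$ is
\[
\frac{u}{u^2+(1+z/Q)^2}-\frac{u}{u^2+(1-z/Q)^2}\le0 .
\]
So $T$ is nondecreasing in $Q$.

Let subscripts $1$ and $2$ refer to $Q_1<Q_2$, and put $h(u)=(1+\mu\Phi_2)^{-2}$. This function is positive, and it is nondecreasing because $f$ decreases with $x$. Concavity of $\Phi/(1+\mu\Phi)$, followed by partial integration, gives
\begin{equation}
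\frac\pi3(S_1-S_2)\le\int_0^\infty h\,(\Phi_1-\Phi_2)\,du
=h\,(T_1-T_2)\big|_{u=0}+\int_0^\infty h'\,(T_1-T_2)\,du\le0 .
\end{equation}
This is (\ref{scal}).

\section{Appendix: The Macke function}
\label{appB}

By (\ref{spec}), $m=\iint n(\eta)n(\eta')(\eta+\eta')^{-1}d\eta\,d\eta'$. Thus $2\pi^2Qm(Q)$ is Macke's function at argument $2Q$. Its closed form \cite{Macke}, given as Eq.~(C.1) of Ref.~\cite{Ziesche}, has the expansions
\begin{eqnarray}
m&=&\frac83(1-\ln2)+\sum_{j\ge1}\frac{4Q^{2j}}{(j+1)(2j+1)(2j-1)(2j-3)}\qquad(Q\le1),\\
m&=&\sum_{j\ge0}\frac{4Q^{-2j-3}}{(2j+1)(2j+3)(j+2)(j+3)}\qquad(Q\ge1),
\end{eqnarray}
with $m(0)=0.8183$ and $m(1)=(26-32\ln2)/15=0.2546$.

In the first series the term $j=1$ is $-2Q^2/3$, and the later terms are positive. So for $Q\le1$ the function $m$ is convex in $Q^2$, and $m(0)-2Q^2/3\le m\le m(0)$. For $Q\ge1$ it decreases and is at least $2/(9Q^3)$. Hence the same two bounds hold up to $Q^2=1.024$. This gives the bounds used in Sec.~\ref{sec8}.

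Termwise integration and partial fractions yield
\begin{eqnarray}
\int_0^1Qm\,dQ&=&\frac43(1-\ln2)+\sum_{j\ge1}\Big[\frac1{2j+1}-\frac{2/9}{2j-1}+\frac{1/25}{2j-3}-\frac{92/225}{j+1}-\frac{2/15}{(j+1)^2}\Big]\nonumber\\
&=&\frac{188-116\ln2}{225}-\frac{\pi^2}{45}=0.2589,\label{m1}\\
\int_1^\infty m\,\frac{dQ}{Q}&=&\sum_{j\ge0}\Big[\frac{4/15}{2j+1}+\frac{20/9}{2j+3}-\frac{4/3}{j+2}+\frac{4/45}{j+3}-\frac{8/3}{(2j+3)^2}\Big]\nonumber\\
&=&\frac{74+112\ln2}{45}-\frac{\pi^2}{3}=0.0797 .
\end{eqnarray}
Their sum multiplied by $3/(4\pi^2)$ is (\ref{B0}). Finally
\[
\int_1^\infty Qm\,dQ\le\frac29+\frac1{15}\sum_{j\ge1}\frac1{(2j+1)^2}<0.24 ,
\]
which together with (\ref{m1}) gives $\int_0^\infty Qm\,dQ<1/2$.

\end{document}
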